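\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\title[Hamilton-Jacobi equations in several dimensions]
{Discontinuous viscosity solutions of first order Hamilton-Jacobi equations\\ in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider first order Hamilton-Jacobi equations with discontinuous initial data and a Lipschitz continuous Hamiltonian which need be neither convex nor coercive. For bounded Hamiltonians in one space dimension, Bertsch, Smarrazzo, Terracina and Tesei proved that a piecewise continuous initial function determines a unique viscosity solution, and they left the multidimensional case open. We show that their theorem is false in the plane, even for a step function which jumps on two disjoint circles. We then prove that it is true in every dimension, and for all times, if the Hamiltonian does not carry information along steep parts of the graph. This condition is void in one dimension and holds for every isotropic Hamiltonian. The initial function may jump across Lipschitz hypersurfaces and have generic junctions: we only need, at each point, a direction in which it does not jump upwards. For polygonal data in the plane this requirement is also necessary, apart from a borderline configuration. The proof rests on a comparison theorem for {\em shifted} solutions, which also applies to Hamiltonians with linear growth.
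\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The theory of viscosity solutions (\cite{CL}) gives existence and uniqueness for first order Hamilton-Jacobi equations with continuous data, without any convexity of the Hamiltonian. Ishii (\cite{I2}) extended the notion of solution to discontinuous functions, by testing their semicontinuous envelopes, and proved existence. Uniqueness is a different matter. The comparison principle concerns the upper envelope of one solution and the lower envelope of another, and at a jump of the initial function these are in the wrong order. In fact uniqueness can fail (\cite{Ba1,BSS,GS}).

In several space dimensions the positive results known to us use the convexity of the Hamiltonian (\cite{BJ,CS}), a coercivity or strict sign condition which makes the solution monotone in time (\cite{BSS,Si,Sor}), or a global property of the data such as star-shapedness (\cite{BSS}). Other approaches single out an extremal solution (\cite{GS,Su}). A bounded nonconstant Hamiltonian, like that of the ion etching model (\cite{R}), is neither convex nor coercive. For bounded and Lipschitz continuous $H=H(p)$ in {\em one} dimension, Bertsch, Smarrazzo, Terracina and Tesei (\cite{BSTT}; see also \cite{BSTT2}) proved uniqueness for data with finitely many jumps. They also showed that jumps stay where they are and never grow. They singled out the multidimensional case as an open problem, and asked about Hamiltonians with linear growth and explicit dependence on $x$ and $t$. Multidimensional singular Neumann problems for a class of noncoercive Hamiltonians had been studied in \cite{GLM}, in connection with large time behaviour.

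In this paper we consider, for $n\ge1$ and locally bounded $u_0$, the problem
$$
\begin{cases}
u_t+H(x,t,Du)=0&\text{in }S:=\R^n\times(0,T)\\
u=u_0&\text{in }\R^n\times\{0\},
\end{cases}
\leqno{(CP)}
$$
under the assumption
$$
\begin{cases}
H\text{ is Lipschitz continuous in }\R^n\times[0,T]\times\R^n,\\
H(x,t,p)/|p|\to0\text{ as }|p|\to\infty,\text{ uniformly in }(x,t).
\end{cases}
\leqno{(H_1)}
$$
If $n\ge2$ two new phenomena occur, and each of them destroys uniqueness.

The first is that a discontinuity can extend {\em along itself} into a region where $u_0$ is continuous. In this way we obtain two solutions for a Hamiltonian in $W^{1,\infty}(\R^2)$ and an initial function which jumps only on two disjoint circles (Theorem \ref{discs}). Hence the theorem of \cite{BSTT}, as it stands, is false in the plane. To exclude this phenomenon we assume that
$$
\begin{cases}
\text{there is a continuous }m:\mathbb S^{n-1}\to\R^n,\text{ with }m(\nu)\cdot\nu=1,\text{ such that}\\
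H(x,t,p+q)-H(x,t,p)\to0\ \text{ as }|p|\to\infty,\text{ uniformly in }(x,t)\\
\text{and in the vectors $q$ of any bounded set with }q\cdot m(p/|p|)=0.
\end{cases}
\leqno{(H_2)}
$$
Thus, where the graph is steep, characteristics either are slow or cross it transversally. Nothing is required in the radial direction, in which $H$ may oscillate forever. Given $(H_1)$, condition $(H_2)$ is void if $n=1$. It holds if $D_pH\to0$ at infinity, and for every isotropic Hamiltonian $H=f(x,t,|p|)$ (take $m(\nu)=\nu$).

The second phenomenon is that information can leak through a {\em junction} of discontinuities. We measure the jump of $u_0$ at $x$ in the direction $e\in\R^n$ by
\begin{equation}\label{J0}
J_0(x,e):=\limsup_{y\to x,\ \xi\to e,\ h\to0^+}\,[u_0(y+h\xi)-u_0(y)],
\end{equation}
and we assume that
$$
\inf_{e\in\R^n}J_0(x,e)=0\quad\text{for every }x\in\R^n.
\leqno{(H_3)}
$$
This allows Lipschitz interfaces, infinitely many jumps and generic junctions (Remark \ref{examples}). Similar one-sided conditions were used for discontinuous {\em Hamiltonians} in \cite{DE,To}.

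Our main result, Theorem \ref{unique}, states that under $(H_1)$-$(H_3)$ the viscosity solution of $(CP)$ is unique, and that its jump at any point and in any direction is nonincreasing in time. In particular no new discontinuities appear. For $n=1$ this contains the uniqueness theorem of \cite{BSTT} for the Cauchy problem. For polygonal data in the plane, apart from one borderline configuration, $(H_3)$ is {\em necessary and sufficient} for uniqueness for all Hamiltonians which satisfy $(H_1)$-$(H_2)$ (Corollary \ref{criterion}). If a term with linear growth is added to $H$ the discontinuities move, and we prove uniqueness as long as they move smoothly (Theorem \ref{moving}).

Let us explain the method. In one dimension one can cut the line at the jumps and solve a boundary value problem on each piece. This is no longer possible when a jump heals on one part of an interface and persists on another. Instead we compare a subsolution at $y+h\xi$ with a supersolution at $y$, where $\xi$ points down the jump and $h\to0$. Shifting along a transversal vector field is Soner's device for state constraints (\cite{So}). There the subsolution is known to be continuous, which makes the resulting error small. Here it is not: the two test gradients have size $1/h$ and differ by a vector of order one, to which an oscillating Hamiltonian is fully sensitive. By $(H_2)$ only one component of this vector matters. We cancel that component by multiplying the subsolution by $1+ha$, where the {\em corrector} $a$ depends on the point and on the shift. This is in the spirit of the changes of unknown in Bernstein's method (\cite{Ba3}), but we have not seen it used in this way.

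Some questions remain. Condition $(H_2)$ is necessary for the confinement of discontinuities within a natural class of Hamiltonians (Remark \ref{sharp}), but we do not claim this in general; for instance, we do not treat $H=\sin p_1+\sin p_2$. We also leave open the borderline junction in the plane and the classification of junctions if $n\ge3$.

\section{Semicontinuous envelopes and directional jumps}\label{prelim}

We set $\hat S:=\R^n\times[0,T)$ and $[s]_+:=\max\{s,0\}$, and $\chi_E$ denotes a characteristic function. If $z$ is locally bounded, $z^*$ and $z_*$ are its usual upper and lower semicontinuous envelopes. The {\em essential} envelopes of \cite{BSTT} are defined in the same way, with essential upper and lower limits. In \eqref{J0} and in similar limits the values $y=x$ and $\xi=e$ are allowed.

\begin{lem}\label{jumps}
Let $u_0$ be locally bounded in $\R^n$.

\noindent $(i)$ $J_0$ is upper semicontinuous, and it does not change if the difference in \eqref{J0} is replaced by $u_0^*(y+h\xi)-(u_0)_*(y)$. Moreover $J_0(x,0)=u_0^*(x)-(u_0)_*(x)$.

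\noindent $(ii)$ $J_0\ge0$, $J_0(x,\lambda e)=J_0(x,e)$ for $\lambda>0$, and $J_0(x,e+e')\le J_0(x,e)+J_0(x,e')$.

\noindent $(iii)$ If $(H_3)$ holds, $u_0$ is continuous almost everywhere.
\end{lem}

\begin{proof}
$(i)$ Semicontinuity follows from the definition. For fixed $h>0$, the number $u_0^*(y+h\xi)-(u_0)_*(y)$ is a limit of $u_0(y_k+h\xi_k)-u_0(y_k)$ with $y_k\to y$ and $\xi_k\to\xi$. For the last claim, any two points $y,y'$ close to $x$ can be written as $y'=y+h\xi$ with $h$ and $|\xi|$ small.

$(ii)$ Homogeneity is clear. Subadditivity follows by inserting the point $y+he$ between $y$ and $y+h\xi$. Then $J_0(x,e)=J_0(x,2e)\le 2J_0(x,e)$, whence $J_0\ge0$.

$(iii)$ Let $\delta>0$ and $E:=\{u_0^*-(u_0)_*\ge2\delta\}$, a closed set. Given $x$, by $(H_3)$ and $(i)$ there are $e\neq0$ and a ball $B$ around $x$ such that $u_0^*(y+he)\le(u_0)_*(y)+\delta$ if $y,y+he\in B$ and $h>0$. If in addition $y+he\in E$, then $(u_0)_*(y+he)\le(u_0)_*(y)-\delta$. Hence each line parallel to $e$ meets $E\cap B$ in a finite set, and $E$ is a null set by Fubini's theorem.
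\end{proof}

\begin{remark}\label{examples}
The condition in $(H_3)$ holds at every continuity point of $u_0$, and in the following situations.

$(a)$ Near $x$, $u_0$ coincides with continuous functions $f_+$ and $f_-$ above and below a Lipschitz graph, and lies between them on the graph. Take $e$ vertical, pointing to the side with the smaller value at $x$. The jump may vanish or change sign along the graph. For $n=1$ this covers piecewise continuous functions.

$(b)$ Near $x$, $u_0(y)=f_i(y)$ for some index $i$ at which $\max_j\ell_j(y)$ is attained. Here $f_0,\dots,f_k$ are continuous, and $\ell_0,\dots,\ell_k\in C^1$ have affinely independent gradients at $x$. Choose $e$ so that $D\ell_i(x)\cdot e+f_i(x)$ is independent of $i$. Along a short segment with direction close to $e$, the maximizing index can pass from $i$ to $j$ only if $D\ell_j(x)\cdot e\ge D\ell_i(x)\cdot e$, that is, if $f_j(x)\le f_i(x)$. Hence $J_0(x,e)=0$. This covers all piecewise continuous functions on a Voronoi partition with sites in general position.

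Condition $(H_3)$ is also preserved under locally uniform limits.
\end{remark}

\section{Definitions and results}\label{res}

To include Hamiltonians with linear growth we consider the equation
\begin{equation}\label{hje}
u_t+G(x,t,Du)+H(x,t,Du)=0\quad\text{in }S.
\end{equation}
We always assume that $G$ is positively homogeneous of degree one in $p$, and of class $C^2$ in $(x,t,p)$ for $p\ne0$, with derivatives up to order two bounded on $\{|p|=1\}$. Problem $(CP)$ is the case $G=0$. We denote by $\Lambda_G$ and $\Lambda_H$ the Lipschitz constants of $G$ and $H$ with respect to $p$, and set $\Lambda:=\Lambda_G+\Lambda_H$.

\subsection{Definitions}

\begin{definition}\label{defsol}
$(i)$ A locally bounded, upper semicontinuous function $u$ in $\hat S$ is a {\em subsolution} of \eqref{hje} if $\varphi_t+(G+H)(x,t,D\varphi)\le0$ at every local maximum point in $S$ of $u-\varphi$, for all $\varphi\in C^1(S)$. {\em Supersolutions} are lower semicontinuous and satisfy the opposite inequality at local minimum points.

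\noindent $(ii)$ A locally bounded function $u$ in $\hat S$ is a {\em viscosity solution with initial function $u_0$} if $u^*$ is a subsolution, $u_*$ is a supersolution, $u^*(\cdot,0)\le u_0^*$ and $u_*(\cdot,0)\ge(u_0)_*$.
\end{definition}

We use three classical facts, valid under $(H_1)$ (see \cite{CL,I1,BP,Ba2}).
\begin{itemize}
\item[$(A)$] If $u$ is a subsolution, $v$ is a supersolution and $u(x,0)\le v(x,0)$ for $|x|\le R$, then $u(x,t)\le v(x,t)$ for $|x|+\Lambda t<R$.
\item[$(B)$] For every continuous initial function there is a continuous solution.
\item[$(C)$] If $U$ is the locally bounded limit of a decreasing sequence of continuous solutions, then $U$ is a subsolution and $U_*$ is a supersolution. The symmetric statement holds for increasing sequences.
\end{itemize}
Take continuous initial functions which decrease to $u_0^*$, respectively increase to $(u_0)_*$, and let $U$ and $V$ be the limits of the corresponding solutions. By $(A)$ and $(C)$ both are viscosity solutions with initial function $u_0$, and $U(\cdot,0)=u_0^*$, $V(\cdot,0)=(u_0)_*$. Every subsolution $u$ with $u(\cdot,0)\le u_0^*$ lies below $U$, and every supersolution $v$ with $v(\cdot,0)\ge(u_0)_*$ lies above $V$. Hence every solution $u$ satisfies
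\begin{equation}\label{between}
V\le u_*\le u^*\le U\quad\text{in }\hat S.
\end{equation}
In analogy with \eqref{J0} we set
$$
J(x,e,t):=\limsup_{(y,\xi,s)\to(x,e,t),\ h\to0^+}\,[U(y+h\xi,s)-V(y,s)].
$$
By semicontinuity, $J(x,0,t)=U(x,t)-V(x,t)$.

\subsection{Main results}
The following theorem is proved in Sections \ref{compre} and \ref{unire}.

\begin{theorem}\label{unique}
Let $(H_1)$-$(H_3)$ hold, and let $\mathcal C$ be the set of continuity points of $u_0$.

\noindent $(i)$ All viscosity solutions of $(CP)$ coincide, and are continuous, at every point of $\mathcal C\times[0,T)$. In particular they coincide a.e.\ in $S$.

\noindent $(ii)$ Every viscosity solution $u$ satisfies $u^*=U$ and $u_*=V$ in $\hat S$. These are also its essential envelopes.

\noindent $(iii)$ For all $x,e\in\R^n$ the function $J(x,e,\cdot)$ is nonincreasing, and $J(x,e,0)=J_0(x,e)$. In particular $u^*(x,t)-u_*(x,t)$ is nonincreasing in $t$.
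\end{theorem}

The essential envelopes of a solution in the sense of \cite{BSTT} are a sub- and a supersolution, so they too lie between $V$ and $U$. Hence Theorem \ref{unique} also gives existence and uniqueness in that sense.

If $G\neq0$, the discontinuities move according to $G$ alone.

\begin{theorem}\label{moving}
Let $(H_1)$-$(H_2)$ hold. Let the compact set $\Sigma\subset\R^n\times[0,T]$ be the zero set of a $C^2$ function $d$, defined in a relative neighbourhood of $\Sigma$, where
\begin{equation}\label{eik}
Dd\ne0,\qquad d_t+G(x,t,Dd)=0.
\end{equation}
Let $u_0$ be continuous outside $\Sigma_0:=\{x\,|\,(x,0)\in\Sigma\}$. Suppose that at each point of $\Sigma_0$ it has limits $u_0^\pm$ from the sides $\{\pm d(\cdot,0)>0\}$, with $u_0^-\le u_0\le u_0^+$. Then all viscosity solutions of \eqref{hje} with initial function $u_0$ coincide and are continuous in $\hat S\setminus\Sigma$, and their envelopes are $U$ and $V$.
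\end{theorem}

Given a compact $C^2$ interface $\Sigma_0$, the method of characteristics provides $d$ for small $T$. It does so for all $T$ if $G$ is linear in $p$, and up to the first meeting of two jumps if $n=1$. The example of \cite{BSS} shows that uniqueness can be lost when two jumps meet.

The next two results, proved in Section \ref{ham}, concern the role of $(H_2)$.

\begin{theorem}\label{discs}
Let $n=2$, $T=7$, and let $D_+$ and $D_-$ be the disjoint closed discs with centres $(8,0)$ and $(1,-6)$ and radii $8$ and $1$. Let
$$
H(p)=\min\{1,\max\{0,p_1,p_2\}\},\qquad u_0=8(\chi_{D_+}-\chi_{D_-}).
$$
Then $(CP)$ has two piecewise continuous viscosity solutions which differ in an open set. Both are also solutions if essential envelopes are used. Moreover $U>V$ in an open set for every Lipschitz continuous Hamiltonian $\tilde H$ with $\sup|\tilde H-H|<1/14$.
\end{theorem}

\begin{prop}\label{ray}
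Let $H\in W^{1,\infty}(\R^n)$, and suppose that for some unit vector $\nu$ and some $q_1,q_2\in\R^n$
\begin{equation}\label{badray}
\limsup_{s\to\infty}H(s\nu+q_1)<\liminf_{s\to\infty}H(s\nu+q_2).
\end{equation}
Then there are an initial function satisfying $(H_3)$ and a point of $\mathcal C\times(0,T)$ at which every viscosity solution of $(CP)$ is discontinuous.
\end{prop}

\begin{remark}\label{sharp}
Let $H=f(\gamma(p))$, where $f\in W^{1,\infty}(\R)$ is nonconstant, $\gamma\in C^1(\R^n\setminus\{0\})$ is positively homogeneous of degree one, and $D\gamma\ne0$. If $\gamma$ does not vanish on the unit sphere, $(H_2)$ holds with $m=D\gamma/\gamma$. If $\gamma(\nu)=0$, then $H(s\nu+q)\to f(D\gamma(\nu)\cdot q)$ and \eqref{badray} holds. In this class, therefore, $(H_2)$ is equivalent to the absence of new discontinuities for all data satisfying $(H_3)$.
\end{remark}

We turn to $(H_3)$. Let $n=2$. We say that $u_0$ has a {\em junction} at $x_0$ if, in a disc centred at $x_0$, it is constant on each of finitely many open sectors with vertex $x_0$, with different values on adjacent sectors. At points of the dividing rays $u_0$ is required to lie between the smallest and the largest adjacent value. The {\em normals} of the junction are the unit normals to these rays which point to the larger value. Half-planes will be bounded by lines through the origin. In Section \ref{junc} we prove:

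\begin{theorem}\label{junction}
Let $u_0$ have a junction whose normals lie in no closed half-plane. Then there is a bounded $H\in C^\infty(\R^2)$, with $DH(p)\to0$ as $|p|\to\infty$, for which $U>V$ in an open subset of $S$.
\end{theorem}

\begin{corollary}\label{criterion}
Suppose that each point of $\R^2$ is a continuity point or a junction of $u_0$, and that no junction has two opposite normals. Then the following are equivalent:

$(a)$ the viscosity solution of $(CP)$ is unique a.e.\ for all $H$ satisfying $(H_1)$-$(H_2)$;

$(b)$ $u_0$ satisfies $(H_3)$;

$(c)$ the normals of each junction lie in an open half-plane.
\end{corollary}

For example, let three sectors carry three different values. Uniqueness holds for all these Hamiltonians if the sector with the intermediate value has opening less than $\pi$, and it fails for some of them if the opening exceeds $\pi$. By Theorem \ref{junction} it also fails for a chessboard.

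\section{Comparison between shifted sub- and supersolutions}\label{compre}

Throughout this section $(H_1)$-$(H_2)$ hold, and $\mu:=\max|m|$.

\begin{definition}\label{gauge}
A {\em gauge} is a $C^1$ function $\phi=\phi(y,\xi,t)$ from $\R^n\times\R^n\times[0,T]$ to $[0,1]$, equal to $1$ for $|\xi|\ge L$ for some $L>0$, such that, with $w:=D_\xi\phi$,
\begin{align}
&\phi_t+D_pG(y,t,w)\cdot D_y\phi+\xi\cdot D_xG(y,t,w)\ge0&&\text{where }w\ne0,\label{g1}\\
&\phi_t\ge\Lambda(1+\mu)|D_y\phi|&&\text{where }w=0.\label{g2}
\end{align}
\end{definition}

Observe that $H$ enters this definition only through the constants $\Lambda$ and $\mu$.

\begin{theorem}\label{comp}
Let $\phi$ be a gauge, $R>0$ and $\delta\ge0$. Suppose that $J_0(y,\xi)\le\delta$ whenever $|y|\le R$ and $\phi(y,\xi,0)<1$. Then $J(y,\xi,t)\le\delta$ whenever $|y|+\Lambda t<R$, $t<T$ and $\phi(y,\xi,t)=0$.
\end{theorem}

\begin{proof}
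Suppose that $J(y_0,\xi_0,t_0)>\delta$ at such a point. Fix $\sigma>0$ with $J(y_0,\xi_0,t_0)-\sigma t_0>\delta$, fix $T'\in(t_0,T)$, and set
$$
Q:=\{(y,\xi,t)\,|\,|y|\le R,\ |\xi|\le L,\ 0\le t\le T'\}.
$$
Let $M>0$ bound $|U|$ and $|V|$ for $|y|\le R+1$, $t\le T'$. We replace $\phi$ by $3M\phi$, which preserves \eqref{g1}-\eqref{g2}. We also choose a $C^1$ function $\omega(y,t)\ge0$ such that
$$
\omega(y_0,t_0)=0,\qquad \omega_t\ge\Lambda|D\omega|,\qquad \omega\ge3M\ \text{ if $|y|=R$ or $t=T'$}.
$$
One can take $\omega=g_1\big(\sqrt{|y|^2+\ep^2}+\Lambda t\big)+g_2(t)$, with $\ep$ small and $g_1,g_2$ nondecreasing. Finally, fix $\kappa>0$ with $(\Lambda+1)\kappa<\sigma$, and $C_G$ with $|D_xG|\le C_G|p|$.

\smallskip
\noindent{\em Step 1: the corrector.} By \eqref{g2} the compact set $Z:=Q\cap\{w=0\}$ has a neighbourhood $N$, open in $Q$, where
\begin{equation}\label{inN}
\phi_t\ge\Lambda(1+\mu)|D_y\phi|+C_GL|w|-\kappa.
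\end{equation}
In $Q\setminus Z$ we set
$$
a_0:=\frac{m(w/|w|)\cdot D_y\phi}{|w|},\qquad q_0:=a_0w-D_y\phi.
$$
Since $m(\nu)\cdot\nu=1$, we have $q_0\cdot m(w/|w|)=0$. Let $\vartheta:Q\to[0,1]$ be continuous, equal to $0$ near $Z$ and to $1$ outside $N$. Then $\vartheta a_0$ is continuous in $Q$, and there is a polynomial $a$ with $|a-\vartheta a_0|\,|w|\le\kappa$ in $Q$. The vector $q:=aw-D_y\phi$ satisfies
\begin{equation}\label{q}
|q|\le(1+\mu)|D_y\phi|+\kappa\ \text{ in }Q,\qquad |q-q_0|\le\kappa\ \text{ in }Q\setminus N.
\end{equation}

\noindent{\em Step 2: doubling of variables.} For small $h>0$ consider in $Q$ the upper semicontinuous function
$$
\Phi_h(y,\xi,t):=(1+ha)\,U(y+h\xi,t)-V(y,t)-\phi-\omega-\sigma t.
$$
By the definition of $J$ there are $\delta'>\delta$ and a sequence $h\to0$, to which we restrict ourselves, along which $\max_Q\Phi_h\ge\delta'$. If $|y|=R$, $|\xi|=L$ or $t=T'$, then $\Phi_h\le-M+O(h)$. Moreover $J_0(y,\xi)-\phi(y,\xi,0)\le\delta$ for $|y|\le R$, by assumption and since $J_0\le2M$. So, by Lemma \ref{jumps}$(i)$ and compactness, $\limsup_{h\to0}\max_{Q\cap\{t=0\}}\Phi_h\le\delta$. Hence for small $h$ all maximum points of $\Phi_h$ are interior.

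Next we maximize, over $(y,\xi,s)\in Q$ and $t\in[0,T']$, the function
$$
\big(1+ha(y,\xi,s)\big)U(y+h\xi,t)-V(y,s)-\phi(y,\xi,s)-\omega(y,s)-\sigma s-\frac{(t-s)^2}{\beta}.
$$
As $\beta\to0$ with $h$ fixed, its maximum points can only accumulate at points where $t=s$ and $(y,\xi,s)$ maximizes $\Phi_h$. We choose $\beta=\beta(h)$ so small that a maximum point is interior and satisfies $|t-s|\le h^2$. At this point we set
$$
x:=y+h\xi,\qquad z:=U(x,t),\qquad \tau:=\frac{2(t-s)}\beta,\qquad P:=\frac wh-zD_\xi a,\qquad p:=\frac P{1+ha},
$$
where $a$, $\phi$ and their derivatives are evaluated at $(y,\xi,s)$.

Regard $\xi=(x-y)/h$ as a function of $x$ and $y$. Freezing $(y,s)$ and dividing by $1+ha$, we find a test function which touches $U$ from above at $(x,t)$, with gradient $p$ and time derivative $\tau/(1+ha)$. Since $G$ is homogeneous, this gives
\begin{equation}\label{sub}
\tau+G(x,t,P)+(1+ha)H(x,t,p)\le0.
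\end{equation}
Freezing $(x,t)$, we find a test function which touches $V$ from below at $(y,s)$, and
\begin{equation}\label{super}
\tau-\sigma-\phi_t-\omega_t+hza_t+(G+H)\big(y,s,\,P-D_y\phi-D\omega+hzD_ya\big)\ge0.
\end{equation}
As $h\to0$ we have
$$
hP=w+O(h),\qquad p=P-aw+O(h),\qquad\text{hence}\quad P-D_y\phi=p+q+O(h).
$$
Since $|p|=O(1/h)$, assumption $(H_1)$ gives $haH(x,t,p)\to0$. We subtract \eqref{sub} from \eqref{super} and use $\omega_t\ge\Lambda|D\omega|$, $|x-y|\le Lh$ and $|t-s|\le h^2$. The result is
\begin{equation}\label{key}
\sigma+\phi_t\le I_1+I_2+o(1),
\end{equation}
where
$$
I_1:=\frac{G(y,s,hP-hD_y\phi)-G(y+h\xi,s,hP)}h,\qquad I_2:=H(y,s,p+q)-H(y,s,p).
$$

\noindent{\em Step 3: passage to the limit.} Along a subsequence $(y,\xi,s)$ converges to a point $\bar X\in Q$. A bar will denote values at $\bar X$.

If $\bar X\in N$, the Lipschitz bounds and \eqref{q} give
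$$
\limsup\,(I_1+I_2)\le\Lambda_G|\overline{D_y\phi}|+C_GL|\bar w|+\Lambda_H\big((1+\mu)|\overline{D_y\phi}|+\kappa\big).
$$
By \eqref{inN} and \eqref{key} we obtain $\sigma\le(\Lambda+1)\kappa$, a contradiction.

If $\bar X\notin N$, then $\bar w\ne0$. Since $G$ is $C^1$ for $p\neq0$, it follows from \eqref{g1} that
$$
\lim I_1=-D_pG(\bar y,\bar s,\bar w)\cdot\overline{D_y\phi}-\bar\xi\cdot D_xG(\bar y,\bar s,\bar w)\le\overline{\phi_t}.
$$
Moreover $|p|\to\infty$ and $\nu:=p/|p|\to\bar w/|\bar w|$. The vectors $q':=\bar q_0-(m(\nu)\cdot\bar q_0)\nu$ are orthogonal to $m(\nu)$ and converge to $\bar q_0$. Hence $H(y,s,p+q')-H(y,s,p)\to0$ by $(H_2)$, and $\limsup I_2\le\Lambda\kappa$ by \eqref{q}. Now \eqref{key} gives $\sigma\le\Lambda\kappa$, again a contradiction.
\end{proof}

\section{Proof of uniqueness}\label{unire}

\noindent{\em Proof of Theorem \ref{unique}.} We first prove that
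\begin{equation}\label{JJ}
J(x_0,e_0,t_0)\le J_0(x_0,e_0)\quad\text{for all }x_0,e_0\in\R^n,\ t_0\in[0,T).
\end{equation}
Let $R>|x_0|+\Lambda t_0$ and $\delta>0$. By $(H_3)$ and upper semicontinuity, the ball $\{|y|\le R\}$ is covered by finitely many open sets $O_i$ such that $J_0(\cdot,e_i)<\delta$ in $O_i$ for some vector $e_i$. Let $\{\lambda_i\}$ be a subordinate smooth partition of unity on the ball, with compact supports, and set $\eta_1:=\sum_i\lambda_ie_i$. If $|y|\le R$, by Carath\'eodory's theorem $\eta_1(y)$ is a convex combination of at most $n+1$ vectors $e_i$ with $y\in O_i$. Hence $J_0(y,\eta_1(y))<(n+1)\delta$ by Lemma \ref{jumps}$(ii)$.

Let $0\le\lambda_0\le1$ be a smooth cut-off function with $\lambda_0(x_0)=1$, supported in the open set where $J_0(\cdot,e_0)<J_0(x_0,e_0)+\delta$. The field $\eta:=\lambda_0e_0+(1-\lambda_0)\eta_1$ satisfies $\eta(x_0)=e_0$ and
$$
J_0(y,\eta(y))<\delta_1:=J_0(x_0,e_0)+(n+2)\delta\quad\text{for }|y|\le R.
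$$
By upper semicontinuity and compactness there is $\rho>0$ such that $J_0(y,\xi)<\delta_1$ for $|y|\le R$ and $|\xi-\eta(y)|\le\rho$. Let $\theta\in C^1([0,\infty))$ be nondecreasing, with $\theta(0)=0$ and $\theta=1$ in $[\rho^2,\infty)$, and set
$$
\phi(y,\xi,t):=\theta\big(|\xi-\eta(y)|^2\big).
$$
Then $\phi_t=0$ and $D_y\phi=-(D\eta)^TD_\xi\phi$. Since $G=0$, $\phi$ is a gauge. Theorem \ref{comp} gives $J(x_0,e_0,t_0)\le\delta_1$, and \eqref{JJ} follows as $\delta\to0$.

$(i)$ With $e_0=0$, \eqref{JJ} shows that $U=V$ in $\mathcal C\times[0,T)$. We conclude by \eqref{between} and Lemma \ref{jumps}$(iii)$.

$(ii)$ Let $(x,t)\in\hat S$ and $\delta>0$. By \eqref{JJ} and $(H_3)$ there is $e$ with $J(x,e,t)<\delta$. For all small $h>0$ we then have
\begin{equation}\label{env}
U(x+he,t)<V(x,t)+\delta,\qquad V(x-he,t)>U(x,t)-\delta.
\end{equation}
By semicontinuity, $U<V(x,t)+\delta$ near $(x+he,t)$ and $V>U(x,t)-\delta$ near $(x-he,t)$. Hence any function between $V$ and $U$ has essential lower envelope at most $V$ and essential upper envelope at least $U$. Together with \eqref{between} this proves the claim.

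$(iii)$ Clearly $J(x,e,0)\ge J_0(x,e)$, so equality holds by \eqref{JJ}. Let $t_1<t_2$ and $u_1:=U(\cdot,t_1)$. By \eqref{env}, $(u_1)_*=V(\cdot,t_1)$. The directional jump of $u_1$ is at most $J(\cdot,\cdot,t_1)$, so $u_1$ satisfies $(H_3)$. For $t\ge t_1$ the functions $U$ and $V$ lie between the extremal solutions which start from $u_1$ at time $t_1$. Applying \eqref{JJ} to these solutions we obtain $J(x,e,t_2)\le J(x,e,t_1)$.
\hfill$\square$

\medskip

\noindent{\em Proof of Theorem \ref{moving}.} The assumptions on $u_0$ imply that
\begin{equation}\label{J00}
J_0(y,\xi)=0\quad\text{if }y\notin\Sigma_0,\ \text{ or if $y\in\Sigma_0$ and }\xi\cdot Dd(y,0)<0.
\end{equation}
Let $\mathcal N$ be a bounded, relatively open neighbourhood of $\Sigma$ such that $d$ is $C^2$ and satisfies \eqref{eik} up to its closure. Multiplying $d$ by a positive constant, we may assume that $|d|\ge1$ on the relative boundary of $\mathcal N$. Fix $A>3\sup_{\mathcal N}|Dd|+1$. For $K>0$ to be chosen and $0<c\le e^{-KT}$ we set
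$$
\zeta:=e^{Kt}\xi,\qquad \psi_1:=\zeta\cdot Dd(y,t)+ce^{Kt}-Ad(y,t)^2,\qquad\psi_2:=|\zeta|-1,
$$
$$
\phi:=\theta\big([\psi_1]_+^2+[\psi_2]_+^2\big).
$$
Here $[\psi_1]_+:=0$ if $(y,t)\notin\mathcal N$, and $\theta$ is as above with $\rho=c$. If $|\zeta|<3$, then $\psi_1<0$ near the relative boundary of $\mathcal N$. If $|\zeta|\ge2$, then $\phi=1$. Hence $\phi\in C^1$, and it is enough to check \eqref{g1}-\eqref{g2} for $|\zeta|\le2$.

Let $\alpha_i:=2\theta'\,[\psi_i]_+\ge0$. Below, terms containing a factor $\alpha_i=0$ are omitted, as are the arguments $(y,t)$, and $C$ denotes constants independent of $K$ and $c$. We have $D_\xi\phi=e^{Kt}b$ and $D_y\phi=\alpha_1Y$, where
$$
b:=\alpha_1Dd+\alpha_2\frac{\zeta}{|\zeta|},\qquad Y:=(D^2d)\zeta-2Ad\,Dd,\qquad|Y|\le C.
$$
Differentiating \eqref{eik} and using Euler's identity for $G$, we obtain
$$
\zeta\cdot Dd_t-2Ad\,d_t=-D_pG(Dd)\cdot Y-\zeta\cdot D_xG(Dd).
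$$
Moreover $\zeta\cdot Dd+ce^{Kt}\ge0$ where $\alpha_1>0$, and $|\zeta|\ge1$ where $\alpha_2>0$. Therefore
\begin{equation}\label{phit}
\phi_t\ge K\alpha_2-\alpha_1D_pG(Dd)\cdot Y-\zeta\cdot D_xG(\alpha_1Dd).
\end{equation}

Suppose that $b\ne0$. The function $D_pG$ is homogeneous of degree zero and Lipschitz continuous on the unit sphere, $D_xG$ is Lipschitz continuous in $p$, and $|Dd|$ is bounded away from zero. Since $|b-\alpha_1Dd|=\alpha_2$, it follows that
$$
\alpha_1|D_pG(b)-D_pG(Dd)|+|D_xG(b)-D_xG(\alpha_1Dd)|\le C\alpha_2.
$$
As $\xi\cdot D_xG(D_\xi\phi)=\zeta\cdot D_xG(b)$, by \eqref{phit} the left-hand side of \eqref{g1} is at least $(K-C)\alpha_2$. If $b=0$, then $\alpha_1\le C\alpha_2$, whence $\phi_t\ge(K-C)\alpha_2$ and $|D_y\phi|\le C\alpha_2$. So we can fix $K$ such that $\phi$ is a gauge for every $c$.

If $y\in\Sigma_0$ and $\phi(y,\xi,0)<1$, then $\psi_1<c$, that is, $\xi\cdot Dd(y,0)<0$. By \eqref{J00}, Theorem \ref{comp} applies with $\delta=0$ and any $R$. If $(y,t)\in\hat S\setminus\Sigma$, then $\phi(y,0,t)=0$ for small $c$, so $U(y,t)=V(y,t)$. If $(y,t)\in\hat S\cap\Sigma$, then $\phi(y,e,t)=0$ for $e=-e^{-Kt}Dd/|Dd|$ and small $c$, so $J(y,e,t)\le0$. The claim about the envelopes follows as in \eqref{env}.
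\hfill$\square$

\section{Nonuniqueness: the role of the Hamiltonian}\label{ham}

Both discs in Theorem \ref{discs} touch the line $\{x_1=0\}$ from the right. The low disc creates a new discontinuity along this line, which reaches the high disc at the origin at time $t=6$. One solution passes through the point of tangency and the other does not.

\smallskip

\noindent{\em Proof of Theorem \ref{discs}.} Let $e_1,e_2$ be the canonical basis. We write $y\le x$ if $y_1\le x_1$ and $y_2\le x_2$, and $|x|_1:=|x_1|+|x_2|$. The left half of $\partial D_+$ is given by $x_2=\pm g(x_1)$, where $g(s):=\sqrt{s(16-s)}$ for $0\le s\le8$. Set $W:=D_-+[0,\infty)^2$ and
$$
K_1:=W\cap\{0\le x_1\le8,\ x_2\le-g(x_1)\},\qquad K_2:=\{0\le x_1\le8,\ x_2\ge g(x_1)\}.
$$
Since $x_2\ge-7$ in $W$, the set $K_1$ is compact, and it is bounded by a part of $\partial W$ and an arc of $\partial D_+$. It contains $D_-$, it is the closure of its interior, and $K_1\cap K_2=\{0\}$. We define
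$$
\begin{aligned}
d_0(x)&:=\max\{s\ge0\,|\,x-se_1\in D_+,\ x-se_2\in D_+\}&&\text{in }D_+,\\
d_1(x)&:=\min\{|x-y|_1\,|\,y\in D_-,\ y\le x\}&&\text{in }W,\\
d_2(x)&:=6+x_1+x_2&&\text{in }K_2.
\end{aligned}
$$
These functions are continuous. For $d_1$ this holds because it is convex and, if $x\in\partial W$, only one point $y$ is admissible. Observe that $d_1(0)=d_2(0)=6$. In the interior of each of the following five regions we set
$$
v(x,t):=\begin{cases}
-8&\text{in }D_-\\
8-[t-d_0(x)]_+&\text{in }D_+\\
-[t-d_1(x)]_+&\text{in }K_1\setminus D_-\\
-[t-d_2(x)]_+&\text{in }K_2\\
0&\text{elsewhere,}
\end{cases}
$$
and on common boundaries we take the largest limit value. We define $u$ in the same way, except that $u:=0$ in the interior of $K_2$. Then $u>v$ in the nonempty open set $\{x\in{\rm int}\,K_2,\ d_2(x)<t<7\}$.

Let $z$ be either $u$ or $v$. Its envelopes, ordinary or essential, are the largest and the smallest of the values given by the adjacent regions. At $t=0$ they equal $u_0^*$ and $(u_0)_*$. Below, $p$ and $\tau$ denote the gradient and the time derivative of a test function at $(x,t)\in S$, and $h>0$ is small.

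\smallskip
\noindent{\em Step 1: $z^*$ is a subsolution.} If $z^*(x,t)$ is given by one of the formulas with $t>d_i(x)$, then $z^*(x,t-h)\ge z^*(x,t)+h$. So $\tau\le-1\le-H(p)$. Otherwise $z^*(x,t)=c\in\{-8,0,8\}$, and we claim that
\begin{equation}\label{back}
z^*(x,t-h)\ge c,\qquad z^*(x-he_j,t-h)\ge c\quad(j=1,2).
\end{equation}
This implies $\tau+\max\{0,p_1,p_2\}\le0$, as required.

The first inequality in \eqref{back} holds since $z^*$ is nonincreasing in $t$. The second is trivial if $c=-8$. If $c=8$, the triangle with vertices $x$, $x-te_1$, $x-te_2$ lies in $D_+$, so $d_0(x-he_j)\ge t-h$. If $c=0$, then $x\notin D_+$. The subset of $S$ where $z^*<0$ is $N_1$ if $z=u$ and $N_1\cup N_2$ if $z=v$, where
$$
N_i:=\{(y,s)\in S\,|\,y\in{\rm int}\,K_i,\ d_i(y)<s\}.
$$
Moving in the direction $e_j$ increases $d_i$ at most at unit rate. While $d_i<7$, such a motion can leave ${\rm int}\,K_i$ only through $\partial D_+$. Hence $(x-he_j,t-h)\in N_i$ would imply $(x,t)\in N_i$. This proves \eqref{back}.

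\smallskip
\noindent{\em Step 2: $z_*$ is a supersolution.} Since $z_*(x,t-h)\le z_*(x,t)+h$, we always have $\tau\ge-1$. If $z_*(x,t)$ is given by a constant, or by a formula with $t\le d_i(x)$, then $\tau\ge0\ge-H(p)$. Otherwise $x\notin D_-$, and $z_*(x,t)$ is given by a formula with $t>d_i(x)$. We claim that the closure of the corresponding region contains points $x^k\to x$ such that
\begin{equation}\label{path}
x^k\le x,\qquad x^k\ne x,\qquad d_i(x^k)\le d_i(x)-|x-x^k|_1.
\end{equation}
If $i=0$, then $x$ is interior to $D_+$, and we move in the direction $-e_j$ which leaves $D_+$ first. If $i=1$, we move along the segment from $x$ to a minimizing point $y$; it stays in $K_1$ because $g$ is increasing. If $i=2$ and $x\neq0$, we move downwards if $x_2>g(x_1)$, and along $\partial D_+$ towards the origin if $x_2=g(x_1)$. The case $i=2$, $x=0$ reduces to $i=1$, since $d_1(0)=d_2(0)$.

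By \eqref{path}, $z_*(x^k,t-|x-x^k|_1)\le z_*(x,t)$. Hence $\tau+\max\{p_1,p_2\}\ge0$, and together with $\tau\ge-1$ this gives $\tau+H(p)\ge0$.

\smallskip
Finally, if $\ep:=\sup|\tilde H-H|<1/14$, then $u^*-\ep t$ is a subsolution and $v_*+\ep t$ is a supersolution for $\tilde H$. Their difference is positive if $x\in{\rm int}\,K_2$ is close to $0$ and $t$ is close to $7$.
\hfill$\square$

\smallskip

From now on we use the following observation. A locally bounded maximum of finitely many upper semicontinuous functions, which may take the value $-\infty$, is a subsolution if at each point one of the functions attaining the maximum satisfies the subsolution condition there. The symmetric statement holds for minima.

\smallskip

\noindent{\em Proof of Proposition \ref{ray}.} We may assume that $q_1,q_2\perp\nu$; then $q_1\ne q_2$. Choose $R$ and $\lambda_1<\lambda_2$ such that $H(s\nu+q_1)\le\lambda_1$ and $H(s\nu+q_2)\ge\lambda_2$ for $s\ge R$, and set $\ell_i(x):=(R\nu+q_i)\cdot x$. Let $u_0:=\ell_1$ if $\nu\cdot x\ge0$ and $u_0:=\min\{\ell_1,\ell_2\}$ otherwise. By Remark \ref{examples}$(a)$, $(H_3)$ holds.

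For $\ep>0$, consider the function equal to $\ell_1-\lambda_1t$ in $\{\nu\cdot x\ge\ep\}$ and to $-\infty$ elsewhere. Test functions which touch it from above have gradient $s\nu+q_1$ with $s\ge R$. Its maximum with $\min\{\ell_1,\ell_2\}-t\sup H$ is therefore a subsolution, which initially lies below $(u_0)_*$. By $(A)$, $V\ge\ell_1-\lambda_1t$ in $\{\nu\cdot x>0\}$. In the same way, using the supersolution $\ell_1-t\inf H$, we get $U\le\ell_2-\lambda_2t$ in $\{\nu\cdot x<0\}$. Choose $x_0\perp\nu$ and $t_0<T$ with $0<(q_2-q_1)\cdot x_0<(\lambda_2-\lambda_1)t_0$. Then $u_0=\ell_1$ near $x_0$, whereas by \eqref{between} every solution is discontinuous at $(x_0,t_0)$.
\hfill$\square$

\section{Nonuniqueness: the role of junctions}\label{junc}

\noindent{\em Proof of Theorem \ref{junction}.} Let the junction be at the origin. We first suppose that its sectors fill the whole plane. We shall find $H$, a time $t^*>0$, a subsolution $\underline u$ and a supersolution $\overline u$ in $\R^2\times[0,t^*)$ such that
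\begin{equation}\label{goal}
\underline u(\cdot,0)\le u_0^*,\qquad\overline u(\cdot,0)\ge(u_0)_*,\qquad \underline u>\overline u\ \text{ in a nonempty open set.}
\end{equation}
This is enough. Indeed, with $k:=t^*/T$ and $\lambda>0$, the functions $\underline u(\lambda x,kt)$ and $\overline u(\lambda x,kt)$ have the same properties in $\hat S$ for the Hamiltonian $kH(p/\lambda)$, whose Lipschitz constant is $O(1/\lambda)$. For large $\lambda$, by $(A)$, they bound $U$ from below and $V$ from above in a fixed neighbourhood of $\{0\}\times[0,T)$, also for the original initial function. This neighbourhood meets the rescaled open set.

Let $m_-$ and $m_+$ be the smallest and the largest value of $u_0$ on the sectors, and let $\delta>0$ be the smallest difference between two distinct values. We call a sector {\em low} (respectively {\em high}) if its value is smaller (larger) than that of both its neighbours. There are as many low sectors as high ones.

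\smallskip
\noindent{\em Case 1: there are at least two low sectors.} At most one sector has opening $\ge\pi$. Replacing if necessary $u$ by $-u$ and $H(p)$ by $-H(-p)$, we may assume that all low sectors have opening less than $\pi$. Let $B_2$ be a sector with value $m_-$, and let $B_1$ be another low sector, with value $b\ge m_-$. Let $B_i^\circ:=\{p\,|\,p\cdot x\le0\text{ in }B_i\}$. Since the sectors are convex and $B_2\not\subset\overline B_1$, there is $p_0\in B_1^\circ\setminus B_2^\circ$. Choose $H\in C_c^\infty(\R^2)$ and $C>0$ such that
$$
H\le0,\qquad H(p_0)=-1,\qquad H=0\ \text{ in }B_2^\circ\cup\{|p|\ge C\},
$$
and set $t^*:=\delta$.

Let $\underline u:=\max\{u_0^*,\,b+p_0\cdot x+t\}$ in $\overline B_1$, and $\underline u:=u_0^*$ elsewhere. The function $u_0^*$ is a subsolution because $H\le0$, and the affine function is a solution. The latter does not attain the maximum on $\partial B_1$, where $u_0^*\ge b+\delta$. So $\underline u$ is a subsolution, and $\underline u(\cdot,0)=u_0^*$.

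Let $\overline u$ be the minimum of three functions: the constant $m_+$, the constant $m_-$ in $\overline B_2$, and $b+C|x|$ in $\overline B_1$, the last two being $+\infty$ elsewhere. A test function which touches the second one from below has gradient in $B_2^\circ$. One which touches the third at $x\ne0$ has radial derivative $C$. At the origin the minimum is attained by the second function. In all cases $H$ vanishes at the test gradient, so $\overline u$ is a supersolution. Clearly $\overline u\ge(u_0)_*$. In $B_1$ we have $\underline u-\overline u\ge t-(C+|p_0|)|x|$, and \eqref{goal} follows.

\smallskip
\noindent{\em Case 2: there is one low and one high sector.} Going counterclockwise from the low sector, $u_0$ increases across rays with polar angles $\alpha_1<\dots<\alpha_r$ and then decreases across rays with angles $\beta_1<\dots<\beta_l$, where $\alpha_r<\beta_1$ and $\beta_l<\alpha_1+2\pi$. The normals have angles $\alpha_i+\pi/2$ and $\beta_j-\pi/2$. If $\alpha_r-\alpha_1\le\pi$ and $\beta_l-\beta_1\le\pi$, any two of these numbers differ by at most $\pi$, and the normals lie in a closed half-plane. So, up to a reflection, $\alpha_r-\alpha_1>\pi$.

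Let $F$ be the closed sector with angles in $[\alpha_1,\alpha_r]$, let $\nu$ be the normal to the ray $\alpha_1$, and let $b\in(m_-,m_+)$ be the value of $u_0$ between the rays $\alpha_{r-1}$ and $\alpha_r$. Let $\Gamma$ be a closed sector with nonempty interior and with angles in $(\max\{\alpha_{r-1},\alpha_1+\pi\},\alpha_r)$. Then $\nu\cdot e<0$ for every unit vector $e\in\Gamma$. Hence the points of
$$
Z:=\{p\,|\,p\cdot e\ge1\text{ for some unit vector }e\in\Gamma\}
$$
satisfy $|p|\ge1$, and their directions stay away from $\nu$. So there is a smooth $H$, homogeneous of degree zero for $|p|\ge1$, such that
$$
0\le H\le1,\qquad H=1\ \text{ in }Z,\qquad H(s\nu)=0\ \text{ for }s\ge0.
$$
Set $t^*:=b-m_-$.

Let $\underline u:=\max\{u_0^*-t,\ m_-+\delta\chi_F\}$, so that $\underline u(\cdot,0)=u_0^*$. The first function is a subsolution because $H\le1$. The second satisfies the subsolution condition outside the closed ray $\alpha_r$, since there its test gradients have the form $s\nu$ with $s\ge0$. On the closed ray $\alpha_r$ it does not attain the maximum, because $u_0^*-t=m_+-t>m_-+\delta$. So $\underline u$ is a subsolution.

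Let $\overline u$ be the minimum of the constant $m_+$, the constant $m_-$ on $\{x=0\}$, and $b+|x|-t$ in $\Gamma$, the last two being $+\infty$ elsewhere. The first two satisfy the supersolution condition because $H\ge0$. At the origin the minimum is attained by the second function. At $x\in\Gamma\setminus\{0\}$ the test gradients of the third function lie in $Z$, where $H=1$. So $\overline u$ is a supersolution, and $\overline u(\cdot,0)\ge(u_0)_*$. Finally $\underline u\ge m_-+\delta>\overline u$ if $x\in\Gamma$ and $|x|+t^*-t<\delta$. This proves \eqref{goal}.
\hfill$\square$

\medskip

\noindent{\em Proof of Corollary \ref{criterion}.} Assume $(c)$. At a junction $x$ choose $e$ whose scalar product with every normal is negative. A short segment with direction close to $e$ crosses each ray from the larger value to the smaller one, so $J_0(x,e)=0$. Thus $(c)$ implies $(b)$, and $(b)$ implies $(a)$ by Theorem \ref{unique}.

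A finite set of unit vectors which lies in a closed half-plane, but in no open one, contains two opposite vectors. Hence, if $(c)$ fails, the normals of some junction lie in no closed half-plane. The Hamiltonian given by Theorem \ref{junction} satisfies $(H_1)$-$(H_2)$, so $(a)$ fails.
\hfill$\square$

\end{document}
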